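\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\KL}{KL}

\title{List-Decodable Covariance Estimation\\ from Anti-Concentration and $2+\gamma$ Moments}
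\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ivkov and Kothari showed how to list-decode a covariance matrix when only an $\alpha$ fraction of the data are inliers. Their algorithm needs sum-of-squares certificates of anti-concentration and of hypercontractivity. We study the problem with no certificates. We assume only that the one-dimensional marginals of the inliers are anti-concentrated and have $2+\gamma$ bounded moments, for some $0<\gamma\le1$.

We give an algorithm that uses $O(d^{1+\gamma/2}\log d)$ samples and runs in time $\exp(d^{1-\Omega(\gamma\alpha^2)})$. It outputs at most $3/\alpha$ candidates. One of them approximates the covariance multiplicatively in every direction, and the mean in Mahalanobis distance, with dimension-free error. The covariance may be singular, in which case its range is recovered exactly. To our knowledge, nothing faster than exhaustive search was known under these assumptions. We also reduce a testing problem that defeats all polynomials of degree $d^{1-O(\gamma\alpha^2)}$ to this task. So, to the extent that low-degree tests predict running time, the complexity of the problem is $\exp(d^{1-\Theta(\gamma\alpha^2)})$.

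The algorithm rests on an approximation scheme for worst-case data. Given any point set with $2+\gamma$ bounded moments and an interval for each point, it finds a direction that projects nearly the largest possible number of points into (slight enlargements of) their intervals, in subexponential time.
\end{abstract}

\section{Introduction}

Suppose that most of a high-dimensional sample has been replaced by an adversary. What must we assume about the remaining points to recover their shape, and what does the recovery cost?

With a minority of inliers the answer cannot be unique, so one asks for a short list of candidates \cite{BBV08,CSV17}. The key statistical condition is \emph{anti-concentration}: no thin slab should hold much of the inlier distribution. Some condition of this kind is necessary already for linear regression \cite{KKK19}. Efficient algorithms for regression and subspace recovery \cite{KKK19,RY20,BK21} have asked for more, namely a low-degree sum-of-squares \emph{certificate} of anti-concentration.

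\paragraph{Certificates and their limits}
Ivkov and Kothari \cite{IK22} solved list-decodable covariance estimation in time $d^{\poly(1/\alpha)}$ for distributions that are certifiably anti-concentrated and have certifiably hypercontractive quadratic forms. This covers Gaussians, and they asked more broadly which properties of a distribution make such estimation tractable. Later work has enlarged the supply of certificates, one class of distributions at a time \cite{BKRTV24,DHPT25,Sto26}. For a distribution that is merely anti-concentrated, and may be heavy-tailed, we know of no earlier method that avoids a search over $\exp(\Omega(d))$ directions or subsets.

\paragraph{This work}
We show that any moment beyond the second brings the running time down to $\exp(d^{1-c})$ with $c>0$. We also give evidence that this form is the truth, and our upper and lower bounds on $c$ agree up to an absolute constant factor.

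\subsection{Our Results}

We use the strong contamination model of \cite{IK22}. A \emph{$(1-\alpha)$-corrupted sample} from $D$ is obtained by drawing $n$ independent points and letting an adversary replace any $(1-\alpha)n$ of them.

\begin{definition}[Admissible distributions]\label{def:adm}
Let $\alpha,\gamma,\delta\in(0,1]$ and $C\ge1$. A distribution on $\R^d$ with mean $\mu_*$ and covariance $\Sigma_*$ is \emph{$(\alpha,\gamma,C,\delta)$-admissible} if the following hold for every $v$ with $\sigma^2=v^\top\Sigma_*v>0$.
\begin{enumerate}
\item \textbf{Moments:} $\E|\ip{x-\mu_*,v}|^{2+\gamma}\le C\sigma^{2+\gamma}$.
\item \textbf{Anti-concentration:} $\Pr[|\ip{x,v}-a|\le\delta\sigma]\le\alpha^2/400$ for every $a\in\R$.
\end{enumerate}
\end{definition}

Both conditions concern one-dimensional marginals only. They hold with $\delta=\Omega(\alpha^2)$ for all log-concave distributions, and for multivariate Student distributions with more than $2+\gamma$ degrees of freedom. They also allow distributions supported on only $\tilde O(d^{1+\gamma/2})$ points.

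\begin{theorem}[Main theorem]\label{thm:main}
There is an absolute constant $c>0$ with the following property. Fix $\alpha,\gamma,C,\delta$. There is an algorithm that takes a $(1-\alpha)$-corrupted sample of size $n\ge n_0=O(d^{1+\gamma/2}\log d)$ from an $(\alpha,\gamma,C,\delta)$-admissible distribution, runs in time
\[
\exp\big(O(d^{1-c\gamma\alpha^2})\big)\cdot n^{O(1/\alpha)},
\]
and outputs at most $3/\alpha$ pairs. With probability at least $0.99$, one pair $(\hat\mu,\hat\Sigma)$ satisfies
\[
\Delta^{-1}\Sigma_*\preceq\hat\Sigma\preceq\Delta\Sigma_*,\qquad
(\hat\mu-\mu_*)(\hat\mu-\mu_*)^\top\preceq\Delta\Sigma_*,\qquad
\Delta=\Big(\frac{2C}{\alpha\gamma\delta}\Big)^{O(1)}.
\]
\end{theorem}

These are the spectral and Mahalanobis guarantees of \cite{IK22}, again with error $\poly(1/\alpha)$ when $\delta=\poly(\alpha)$. Their third guarantee, in relative Frobenius norm, is unattainable for our class. Indeed, for $\alpha<1/2$ a sample from $\cN(0,I)$ can arise by corrupting a sample from any of the mixtures $\frac12\cN(0,I)+\frac12\cN(0,tI)$ with $1\le t\le4$.

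\paragraph{The exponent}
The dependence on $\gamma\alpha^2$ appears to be inherent.

\begin{theorem}[Lower bound, see Theorem~\ref{thm:lb}]\label{thm:lb-intro}
Let $\alpha\le1/4$. List-decoding the covariance of admissible distributions, with any number of samples and even with $\Delta=\sqrt d$, solves a testing problem on which all polynomials of degree $d^{1-17\gamma\alpha^2}$ have vanishing advantage.
\end{theorem}

\paragraph{Optimizing over directions}
The main step in Theorem~\ref{thm:main} is a result about worst-case data.

\begin{theorem}[Approximation scheme for interval constraints]\label{thm:intervals}
Fix $\gamma,\beta,\eta\in(0,1]$. Suppose $x_1,\dots,x_n\in\R^d$ satisfy $\frac1n\sum_i|\ip{x_i,v}|^{2+\gamma}\le1$ for all unit vectors $v$, and let $T_1,\dots,T_n\subseteq\R$ be intervals, possibly unbounded. In time $\exp(O(d^{1-c\gamma\beta^2}))\poly(n)$ one can find, with probability $0.99$, a unit vector $v'$ with
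\[
\#\{i:\dist(\ip{x_i,v'},T_i)\le\eta\}\ \ge\ \max_{\|v\|=1}\#\{i:\ip{x_i,v}\in T_i\}-\beta n .
\]
Here $c>0$ is absolute. In particular the exponent does not depend on $\eta$.
\end{theorem}

This includes finding the most populated thin slab, and fitting a halfspace to arbitrary labels, in both cases up to the slack $\eta$.

\paragraph{What we do not prove}
Theorem~\ref{thm:lb-intro} is evidence from a restricted class of tests, and the low-degree heuristic has known exceptions \cite{DK22,BHJK25,JV26}. Our hard instance has a product Gaussian null distribution and inverse-polynomial noise, and we know of no attack on it. The lower bound also loses its force once the inliers have about $1/\alpha^2$ bounded moments. We leave open whether much faster algorithms exist for all anti-concentrated distributions in that regime.

\subsection{Comparison with Related Work}

\paragraph{List-decodable estimation}
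The algorithm of \cite{IK22} is much faster than ours where it applies, and its list has size $2^{\poly(1/\alpha)}$. Diakonikolas, Kane, Lee, Pensia and Pittas \cite{DKLPP23} avoid sum-of-squares. They assume that quadratic forms concentrate, and they obtain relative Frobenius error, which does not bound small variances multiplicatively. Bakshi, Kothari, Rajendran, Tulsiani and Vijayaraghavan \cite{BKRTV24} certify anti-concentration in quasi-polynomial time for a class that includes product distributions. The subspace recovery algorithms of \cite{HM13,BCPV19} need weak assumptions, but for a hyperplane they tolerate only an $O(1/d)$ fraction of outliers.

\paragraph{Subexponential algorithms}
Time $\exp(\tilde O(\sqrt d))$ suffices for the best separable state problem \cite{BKS17,AHR26,JWX26}, where the objective is a bounded polynomial. Hopkins and Tiegel \cite{HT26} approximate the $2\to q$ norm of worst-case data within a polynomial factor. Guruswami, Hsieh and Raghavendra \cite{GHR24} find sparse vectors in \emph{random} subspaces in subexponential time. Our data are worst-case, and our objective is not a polynomial.

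\paragraph{Borrowed ideas}
Guessing a vector that correlates weakly with the optimum goes back at least to Khot and Naor \cite{KN08}. We use matrix multiplicative weights \cite{AK07} as a mistake-bounded learner, as in \cite{ACHKN18}, and the characteristic function form of Stein's method \cite{Tik80}. The branching filter is modeled on \cite{DKS18,IK22}. The hard instance is the moment-matching construction of \cite{DKS17}, and its low-degree analysis follows \cite{MW21,DH24}.

\section{Technical Overview}

Put the data in isotropic position. If no thin slab through the origin holds many points, then the inliers cannot be thin in any direction, and the empirical covariance is a good estimate. If we find a well-populated thin slab, then either the inliers are thin in that direction and we can remove a tail, or they are not and we can remove the slab. So the problem is to find such a slab. Let $v$ be its unknown normal vector.

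\paragraph{A weak hint can be amplified}
Let $G$ be a standard Gaussian vector. The \emph{hint} $h=v+G/\sqrt K$ can be guessed at a cost of $\exp(O(K))$. We take $K$ about $dt_0^2$, where $t_0$ is a small negative power of $d$. The hint reveals each $\ip{x_i,v}$ only up to noise of size $1/t_0$. Still, it gives an unbiased estimate of $\sin(t\ip{x_i,v})$ for $t\le t_0$. In the vector $\E_i[x_i\sin(t\ip{x_i,v})]$, the noise of Hermite order two and higher is controlled by $\E_{i,k}|\ip{x_i,x_k}|^3$. This quantity is polynomially smaller than $d^2$ as soon as there are more than two moments. The noise of order one can be cancelled by a matrix from a small net. So the hint determines certain vectors that depend on $v$, to within polynomially small error.

\paragraph{Learn something, or stop}
We maintain a guess $m$ for the component of $v$ in a low-dimensional subspace. We model the residual $r=v-m$ by a Gaussian $\cN(0,Q)$. If the numbers $\ip{x_i,r}$ violate Stein's identity for this model, we obtain a test that distinguishes $vv^\top$ from our hypothesis, and we make a multiplicative update. If they satisfy it, then $m+\cN(0,Q)$ performs as well as $v$. The algorithm need not find $v$ itself.

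\paragraph{Key bottleneck: heavy tails}
We can test only frequencies below $t_0$, and we cannot use high moments of $\ip{x_i,r}$, which may be huge. We therefore take a polynomial majorant of an interval, of degree $O(1/\beta^2)$, and replace its argument $y$ by $\sin(sy)/s$ with $s$ of order $t_0$. This requires Stein's identity to precision $\eps=t_0^{O(1/\beta^2)}$, which is the source of the factor $\alpha^2$ in the exponent.

Such precision takes $\poly(1/\eps)$ rounds, far too many to pay for a new hint in each. Reusing one hint would make later rounds depend on its noise. We avoid this by adding fresh noise of unit length to each amplified vector. The result is close in relative entropy to a vector that does not depend on the hint at all. A single change of measure then pays for every guess.

\section{Preliminaries}

We work in the real RAM model, with standard linear algebra and Gaussian sampling as primitives, and we do not track bit complexity. Parameters other than $d$ and $n$ are constants, and asymptotic notation may depend on them. The exceptions are $c$, the exponent $O(1/\alpha)$, and the exponent in $\Delta$, where the constants are absolute. Our algorithms use $d$ only as an upper bound on the dimension, so we may assume that $d$ is large.

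We write $Z$ for a standard normal variable and $h_0,h_1,\dots$ for the orthonormal Hermite polynomials. Slabs have VC dimension $O(d)$. Hence their empirical and true probabilities are uniformly within $O(\sqrt{d/n})$ with probability $0.999$.

\begin{fact}[Gu\'edon--Rudelson {\cite[Theorem 3]{GR07}}]\label{fact:gr}
Let $2\le q\le3$. Let $z_1,\dots,z_n$ be independent copies of a random vector $z$ with $\|z\|\le R$ and $\sup_{\|u\|=1}\E|\ip{z,u}|^q\le b$. Then, for some $a^2=O(R^q\log n/n)$,
\[
\E\sup_{\|u\|=1}\Big|\frac1n\sum_i|\ip{z_i,u}|^q-\E|\ip{z,u}|^q\Big|\le a^2+a\sqrt b .
\]
\end{fact}

\begin{fact}[Matrix multiplicative weights \cite{AK07}]\label{fact:mw}
Let $0<\zeta\le1$. Let $F_1,\dots,F_R$ be symmetric matrices of dimension at most $d$ with $\|F_k\|\le1$. Let $\rho_k$ be $\exp(\frac\zeta2\sum_{j<k}F_j)$ normalized to have trace one. If a unit vector $v$ satisfies $v^\top F_kv-\tr(\rho_kF_k)\ge\zeta$ for all $k\le R$, then $R\le4\log d/\zeta^2$.
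\end{fact}

\begin{fact}[Change of measure]\label{fact:kl}
If an event has probability at least $p$ under $P^*$, then it has probability at least $\exp(-(\KL(P^*\|P)+1)/p)$ under $P$.
\end{fact}

This is the data processing inequality applied to the indicator of the event.

\begin{lemma}[Polynomial majorants]\label{lem:major}
For each $\ell\ge1$ there is a finite set of polynomials of degree at most $4\ell$ such that, for every interval $T$, one of them satisfies $p\ge\1_T$ on $\R$ and $\E p(Z)\le\Pr[Z\in T]+4/\sqrt\ell$.
\end{lemma}

\begin{proof}
Let $y_1<\dots<y_{2\ell}$ be the Gauss--Hermite nodes, with weights $w_j=1/\sum_{i<2\ell}h_i(y_j)^2$. The Hermite differential equation gives $(h_i^2+h_{i+1}^2)'=2yh_i^2$. So $h_i^2+h_{i+1}^2$ is smallest at $0$, and
\[
1/w_j\ \ge\ \sum_{i<\ell}h_{2i}(0)^2=\sum_{i<\ell}\binom{2i}{i}4^{-i}\ \ge\ 1+\sum_{i=1}^{\ell-1}\frac1{2\sqrt i}\ \ge\ \sqrt\ell .
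\]
The Chebyshev--Markov--Stieltjes construction \cite[\S3.41]{Sze75} gives polynomials $p_j\ge\1_{(-\infty,y_j]}$ of degree at most $4\ell-2$ with $\E p_j(Z)=\sum_{i\le j}w_i$. It also shows that $\sum_{i<j}w_i\le\Pr[Z\le y_j]$. For the half-line $(-\infty,y]$, use $p_j$ for the least $j$ with $y_j\ge y$, or the constant $1$ if there is none. The excess is at most $2/\sqrt\ell$. Right half-lines are symmetric. For the intersection of two half-lines with majorants $p^+$ and $p^-$, use $p^++p^--1$.
\end{proof}

\section{Gaussian Surrogates for a Hidden Direction}\label{sec:surrogate}

Throughout this section $(x_i)_{i\in W}$ are points of a subspace $H\subseteq\R^d$, with $W\subseteq[n]$. All vectors and matrices live on $H$. We write $\E_i$ for $\frac1n\sum_{i\in W}$, and the \emph{mass} of a set of indices is its size divided by $n$. For $\omega\in\R^W$, put $\Sigma_\omega=\E_i\,\omega_ix_ix_i^\top$.

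\begin{definition}[Regular set]
Let $B\ge1$ and $0<\kappa\le1$. The points are \emph{$(B,\kappa)$-regular} if
\[
\Sigma_{\1}\preceq I,\qquad \|x_i\|^2\le Bd\ \text{ for all } i,\qquad \E_{i,k}|\ip{x_i,x_k}|^3\le d^{2-\kappa}.
\]
\end{definition}

Given intervals $T_i$, let $\val(v)$ be the mass of $\{i:\ip{x_i,v}\in T_i\}$. Let $\val_\eta(v)$ be the mass of $\{i:\dist(\ip{x_i,v},T_i)\le\eta\}$.

\begin{theorem}\label{thm:oracle}
Fix $B,\kappa$ and $\beta,\eta\in(0,1]$. Given a $(B,\kappa)$-regular set and intervals $T_i$, one can find a unit vector $v'\in H$ with $\val_\eta(v')\ge\max_{\|v\|=1}\val(v)-\beta$, with probability $1-\nu$. The running time is $\exp(O(d^{1-c\kappa\beta^2}))\poly(n)\log(1/\nu)$ for an absolute constant $c>0$.
\end{theorem}

Fix a unit vector $v\in H$ maximizing $\val$. We use the parameters
\begin{gather*}
\ell=\lceil(40/\beta)^2\rceil,\qquad \eps=d^{-\kappa/48},\qquad \xi=d^{-\kappa/8},\qquad t_0=\eps^{1/(5\ell)},\\
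K=Bd\,t_0^2,\qquad J=\xi^2d/\eps^2,\qquad \zeta=\eps^2/200,\qquad R=\lfloor4\log d/\zeta^2\rfloor+1 .
\end{gather*}

\paragraph{States}
A \emph{state} is a pair $(\rho,m)$. Here $\rho\succeq0$ has trace one. Let $V$ be the span of its eigenvectors with eigenvalue above $1/J$, so $\dim V\le J$. The vector $m$ belongs to a fixed grid in $V$, of size $d^{O(J)}$, that comes within $\eps/10$ of every point of the unit ball of $V$. Let $P$ be the projector onto $V^\perp$, and put
\[
Q=P\rho P,\qquad a_i=\ip{x_i,m},\qquad \tau_i=x_i^\top Qx_i .
\]
Then $\|Q\|\le1/J$, $\|Q\|_F^2\le1/J$ and $\E_i\tau_i\le1$. Call an index \emph{small} if $\tau_i<\sigma_0^2:=\beta\eta^2/1000$, \emph{large} if $\tau_i>20/\beta$, and \emph{middle} otherwise. Let $\Sigma_{\rm small}$ be $\Sigma_\omega$ for the indicator $\omega$ of the small indices. All of this can be computed from the state.

In the analysis we put $r=v-m$ and $f_i=\ip{x_i,r}$. The state is \emph{aligned} if $\|r-Pv\|\le\eps/10$. Every $\rho$ has an aligned $m$, and then $\|r\|\le2$ and $\E_if_i^2\le4$.

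A \emph{probe} is a triple $(\omega,t,\phi)$ with $\omega\in[-1,1]^W$, $0\le t\le t_0$ and $\phi\in\{0,\pi/2\}$. Its \emph{discrepancy} is
\[
\disc(\omega,t,\phi)=\E_i\,\omega_i\big[f_i\sin(tf_i+\phi)-t\tau_i\cos(tf_i+\phi)\big].
\]
By Stein's identity, the bracket would have mean zero if $f_i$ were drawn from $\cN(0,\tau_i)$.

\subsection{From Stein's Identity to a Good Direction}

\begin{lemma}[Rounding]\label{lem:round}
From a state and the intervals one can compute a set $\mathcal P$ of $O(1/\eps)$ probes with the following property. Suppose the state is aligned and
\begin{enumerate}
\item[(a)] $|\disc|\le4\eps$ for every probe in $\mathcal P$;
\item[(b)] $|r^\top Ar-\tr(QA)|\le\eps$ for $A=I$ and for $A=\Sigma_{\rm small}$.
\end{enumerate}
Let $g\sim\cN(0,Q)$ and $v'=(m+g)/\|m+g\|$. Then $\val_\eta(v')\ge\val(v)-\beta$ with probability at least $\beta/5$.
\end{lemma}

\begin{proof}
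Put $z=m+g$, so that $\ip{x_i,z}\sim\cN(a_i,\tau_i)$, while $\ip{x_i,v}=a_i+f_i$. We first show that
\begin{equation}\label{eq:expval}
\E_g\val_{\eta/2}(z)\ge\val(v)-\beta/4 .
\end{equation}
The large indices have mass at most $\beta/20$ by Markov's inequality.

For the small indices, (b) gives $\E_i\1_{\rm small}f_i^2\le\sigma_0^2+\eps\le2\sigma_0^2$. So those with $|f_i|>\eta/4$ have mass at most $32\sigma_0^2/\eta^2$. Also $|\ip{x_i,g}|>\eta/4$ has probability at most $16\sigma_0^2/\eta^2$. Outside these events, $\ip{x_i,v}$ and $\ip{x_i,z}$ are within $\eta/2$. The loss is at most $\beta/20$.

For a middle index, put $\sigma_i=\sqrt{\tau_i}$, and let $p_i$ be the majorant of $(T_i-a_i)/\sigma_i$ from Lemma~\ref{lem:major}. With $s=t_0/(4\ell)$, define
\[
\Phi_i(y)=p_i\Big(\frac{\sin(sy)}{s\sigma_i}\Big)=\sum_{j=0}^{4\ell}\ \sum_{\phi\in\{0,\pi/2\}}c_{ij\phi}\cos(jsy+\phi).
\]
The $p_i$ come from a fixed finite set and the $\sigma_i$ lie between two positive constants. Hence $|c_{ij\phi}|\le L:=C_\Phi s^{-4\ell}$ for a constant $C_\Phi$, and $0\le\Phi_i(y)\le O((1+|y|)^{4\ell})$. As $d\to\infty$ we have $s\to0$, so $\Phi_i(y)-p_i(y/\sigma_i)\to0$ uniformly in $i$ and on bounded sets of $y$. Since $\E_if_i^2\le4$, it follows that
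\begin{align}
\E_i\1_{\rm mid}\1[a_i+f_i\in T_i]&\le\E_i\1_{\rm mid}\Phi_i(f_i)+o(1),\label{eq:upper}\\
\E_Z\Phi_i(\sigma_iZ)&\le\Pr[\ip{x_i,z}\in T_i]+4/\sqrt\ell+o(1).\label{eq:gauss}
\end{align}
To connect these bounds, fix $j$ and $\phi$, put $t_1=js\le t_0$, and interpolate:
\[
\psi(t)=\E_i\1_{\rm mid}\,c_{ij\phi}\,e^{-\tau_i(t_1^2-t^2)/2}\cos(tf_i+\phi),\qquad 0\le t\le t_1 .
\]
Then $\psi(t_1)$ is the $(j,\phi)$ term of $\E_i\1_{\rm mid}\Phi_i(f_i)$. Since $\E_Z\cos(t_1\sigma_iZ+\phi)=e^{-\tau_it_1^2/2}\cos\phi$, the value $\psi(0)$ is the same term of $\E_i\1_{\rm mid}\E_Z\Phi_i(\sigma_iZ)$. Moreover
\[
\psi'(t)=-L\disc(\omega^t,t,\phi),\qquad \omega^t_i=\1_{\rm mid}\,c_{ij\phi}\,e^{-\tau_i(t_1^2-t^2)/2}/L\in[-1,1].
\]
Let $\mathcal P$ consist of the probes $(\omega^t,t,\phi)$ for all $j$, $\phi$ and all multiples $t$ of $\eps$ in $[0,t_1]$. They do not depend on $v$. We have $|\psi''|=O(L)$, because $\tau_i$ is bounded on the middle indices and $\E_if_i^2\le4$. So (a) gives $|\psi'|=O(L\eps)=O(\eps^{1/5})$ on all of $[0,t_1]$. Summing over $j$ and $\phi$,
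\[
\E_i\1_{\rm mid}\Phi_i(f_i)=\E_i\1_{\rm mid}\E_Z\Phi_i(\sigma_iZ)+o(1).
\]
By \eqref{eq:upper} and \eqref{eq:gauss}, the loss on the middle indices is at most $\beta/10+o(1)$. This proves \eqref{eq:expval}.

As $0\le\val_{\eta/2}\le1$, we get $\val_{\eta/2}(z)\ge\val(v)-\beta/2$ with probability at least $\beta/4$. Finally, $g\perp m$. By alignment and (b), $\|z\|^2$ has mean $\|m\|^2+\tr Q=1\pm O(\eps)$. Its variance is $2\|Q\|_F^2=o(1)$. So $\|z-v'\|=o(1)$ with probability $1-o(1)$. In that case the indices with $|\ip{x_i,z-v'}|>\eta/2$ have mass $o(1)$.
\end{proof}

\subsection{Amplifying the Hint}

\begin{lemma}[A net for weighted covariances]\label{lem:net}
There is a family $\mathcal A$ of $\exp(O(d^{1-\kappa/2}\log d))$ symmetric matrices of norm at most $1$ such that every $\Sigma_\omega$ with $\omega\in[-1,1]^W$ is within Frobenius distance $2\xi\sqrt d$ of a member. Members can be sampled in polynomial time.
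\end{lemma}

\begin{proof}
Consider the linear map $\omega\mapsto\Sigma_\omega$, from the norm $(\E_i\omega_i^2)^{1/2}$ to the Frobenius norm. Its Gram kernel is $\ip{x_i,x_k}^2$. So the fourth powers of its singular values sum to $\E_{i,k}\ip{x_i,x_k}^4\le Bd^{3-\kappa}$. At most $Bd^{1-\kappa}/\xi^4=Bd^{1-\kappa/2}$ singular values exceed $\xi\sqrt d$. Every $\Sigma_\omega$ with $|\omega_i|\le1$ is within $\xi\sqrt d$ of the span of the corresponding left singular vectors. It also has $\|\Sigma_\omega\|\le1$ and $\|\Sigma_\omega\|_F\le\sqrt d$.

Take a grid in this span that comes within $\xi\sqrt d$ of every point of the ball of radius $\sqrt d$. Clip the eigenvalues of each grid point to $[-1,1]$. Clipping is the Frobenius projection onto a convex set that contains $\Sigma_\omega$, so it does not increase the distance.
\end{proof}

For a probe $(\omega,t,\phi)$ and a matrix $A$, define
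\begin{align*}
u&=\E_i\,\omega_i\sin(tf_i+\phi)\,x_i-tAr,\\
U(w)&=\E_i\,\omega_i\,e^{t^2\|x_i\|^2/(2K)}\sin(t\ip{x_i,w}+\phi)\,x_i-tAw .
\end{align*}
The vector $u$ depends on $v$, but the map $U$ does not. Put $\omega'_i=\omega_i\cos(tf_i+\phi)$.

\begin{lemma}[Amplification]\label{lem:amp}
If $\|A-\Sigma_{\omega'}\|_F\le2\xi\sqrt d$ and $G\sim\cN(0,I)$, then
\[
\E\|U(r+G/\sqrt K)-u\|^2\le5\xi^2 .
\]
\end{lemma}

\begin{proof}
Let $b_i=tx_i/\sqrt K$, and note that $t^2/K\le1/(Bd)$. Let $H_j(b)=\sqrt{j!}\,\|b\|^jh_j(\ip{b,G}/\|b\|)$ be the $j$th Wick power of $\ip{b,G}$. Wick powers of different orders are uncorrelated, and $\E H_j(b)H_j(b')=j!\ip{b,b'}^j$. The Hermite generating function gives
\[
e^{\|b\|^2/2}\sin(\theta+\ip{b,G})=\sum_{j\ge0}\frac{\sin^{(j)}(\theta)}{j!}H_j(b).
\]
Expand $U(r+G/\sqrt K)$ in this way. The part of order $0$ is $u$. The part of order $1$ is $\frac t{\sqrt K}(\Sigma_{\omega'}-A)G$, whose mean square is at most $4\xi^2$.

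For $j\ge2$, use $|\ip{b_i,b_k}|\le|\ip{x_i,x_k}|/(Bd)\le1$. The part of order $j$ has mean square at most
\[
\frac1{j!}\E_{i,k}|\ip{x_i,x_k}|\,|\ip{b_i,b_k}|^j\le\frac{\E_{i,k}|\ip{x_i,x_k}|^3}{j!\,(Bd)^2}\le\frac{d^{-\kappa}}{j!}.
\]
These terms sum to at most $d^{-\kappa}\le\xi^2$.
\end{proof}

\subsection{Algorithm and Analysis}

\begin{mdframed}
\begin{algorithm}[One trial]\label{alg:trial}\mbox{}
\begin{description}
\item[Given:] A regular set and intervals $T_i$.
\item[Output:] A list of unit vectors.
\item[Operation:] Draw $h\sim\cN(0,I/K)$. For $k=1,\dots,R$:
\begin{enumerate}
\item Let $\rho\propto\exp(\frac\zeta2\sum_{j<k}F_j)$. Choose $m$ uniformly from its grid.
\item Draw $g\sim\cN(0,Q)$, and output $(m+g)/\|m+g\|$ if $m+g\ne0$.
\item Choose one of the following moves uniformly at random.
\begin{itemize}
\item \textbf{Quadratic move}, one for each sign and each $A\in\mathcal A\cup\{I,\Sigma_{\rm small}\}$: set $F_k=\pm PAP$.
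\item \textbf{Linear move}, one for each probe in $\mathcal P$ and each $A\in\mathcal A$: draw $\tilde u\sim\cN(U(h-m),I/d)$ and set $F_k=P\tilde u\tilde u^\top P/\|\tilde u\|^2$.
\end{itemize}
\end{enumerate}
\end{description}
\end{algorithm}
\end{mdframed}

A trial \emph{succeeds} if it outputs some $v'$ with $\val_\eta(v')\ge\val(v)-\beta$. We compare it with a \emph{guided trial} that knows $v$. The guided trial draws $h\sim\cN(v,I/K)$ and never looks at it again. In each round it chooses an aligned $m$, draws $g$ as above, and moves by the first applicable rule below. Ties are broken in a fixed way.
\begin{enumerate}
\item If some $A\in\mathcal A\cup\{I,\Sigma_{\rm small}\}$ has $|r^\top Ar-\tr(QA)|>\eps$, it makes the quadratic move for $A$, with the sign of this difference.
\item If some probe in $\mathcal P$ has $|\disc|>4\eps$, it makes the linear move for this probe and a matrix $A\in\mathcal A$ with $\|A-\Sigma_{\omega'}\|_F\le2\xi\sqrt d$. It draws $\tilde u$ from $\cN(u,I/d)$.
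\item Otherwise the round is \emph{final}, and it makes the quadratic move for $+I$.
\end{enumerate}

\begin{lemma}[Progress]\label{lem:progress}
The guided trial succeeds with probability at least $\beta/6$.
\end{lemma}

\begin{proof}
We show that each round that is not final has $v^\top F_kv-\tr(\rho F_k)\ge\zeta$, except with probability $\exp(-\Omega(\eps^2d))$.

Under rule 1, alignment gives $|r^\top Ar-v^\top PAPv|\le\eps/4$. Also $\tr(\rho PAP)=\tr(QA)$. So the gap is at least $3\eps/4$.

Under rule 2, write
\[
\disc=\ip{u,r}+t\big(r^\top Ar-\tr(QA)\big)+t\tr\big(Q(A-\Sigma_{\omega'})\big).
\]
The second term is at most $\eps$ in absolute value, since rule 1 did not apply. The third is at most $2\xi\sqrt{d/J}=2\eps$. Thus $|\ip{u,r}|>\eps$. From $\Sigma_{\1}\preceq I$ we get $\|u\|\le1+t\|r\|\le3$, and so $|\ip{u,Pv}|\ge0.7\eps$.

Except with probability $\exp(-\Omega(\eps^2d))$, we have $\|\tilde u\|\le5$ and $|\ip{\tilde u,Pv}|\ge\eps/2$. Then $v^\top F_kv\ge\eps^2/100$, while $\tr(\rho F_k)\le\|Q\|\le1/J\le\eps^2/200$.

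By Fact~\ref{fact:mw}, some round is final with probability $1-o(1)$. The first final round satisfies the hypotheses of Lemma~\ref{lem:round}, and its $g$ is drawn afresh.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Let $P^*$ and $P_0$ be the laws of the guided and the actual transcript. A transcript consists of $h$ and, for each round, $m$, $g$, the move and $\tilde u$. We bound $\KL(P^*\|P_0)$ by the chain rule.

The hint contributes $K/2$. The vectors $g$ contribute nothing. In each round, the choice of $m$ and of the move contributes $O((J+d^{1-\kappa/2})\log d)$. A linear move contributes a further $\frac d2\E\|U(h-m)-u\|^2$.

Under $P^*$, the hint is independent of the rest of the transcript. Conditioned on the rest, therefore, $h-m=r+G/\sqrt K$ with $G$ standard, and Lemma~\ref{lem:amp} bounds the last term by $5\xi^2d/2$. Since $R=O(\eps^{-4}\log d)$ and $J=d^{1-\kappa/4}\eps^{-2}$,
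\[
\KL(P^*\|P_0)\le K/2+O(d^{1-\kappa/4}\eps^{-6}\log^2d)=K/2+O(d^{1-\kappa/8}\log^2d)=O(K).
\]
By Lemma~\ref{lem:progress} and Fact~\ref{fact:kl}, an actual trial succeeds with probability $\exp(-O(K))$. Run $\exp(O(K))\log(1/\nu)$ trials and return the vector with the largest $\val_\eta$. Each trial takes polynomial time, and $K=Bd^{1-\kappa/(120\ell)}$ with $\ell\le1601/\beta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intervals}]
The hypothesis implies $\frac1n\sum_ix_ix_i^\top\preceq I$. Put $B=2/\beta$ and discard the at most $\beta n/2$ points with $\|x_i\|^2>Bd$. For the remaining points,
\[
\E_{i,k}|\ip{x_i,x_k}|^3\le(Bd)^{1-\gamma}(Bd)^{1+\gamma/2}\le d^{2-\gamma/4}.
\]
Apply Theorem~\ref{thm:oracle} with $\kappa=\gamma/4$ and error $\beta/2$.
\end{proof}

\section{Filtering by Slabs and Tails}\label{sec:filter}

We append a coordinate equal to $1$ to every input point, and call the results $z_1,\dots,z_n\in\R^{d+1}$. From now on $d$ denotes an upper bound on this new dimension. Let $M_*=\E(x,1)(x,1)^\top$ for a clean draw $x$. Put $s(u)=\sqrt{u^\top M_*u}$ and $q=2+\gamma$.

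\begin{lemma}[Good inliers]\label{lem:good}
Let $\delta_1=\alpha\delta/100$ and $C_1=2\cdot10^4\,C$. With probability at least $0.997$ there is a set $\cI$ of at least $0.9\alpha n$ uncorrupted indices such that, for all $u$,
\begin{align}
\frac1n\sum_{i\in\cI}|\ip{z_i,u}|^q&\le C_1s(u)^q,\label{eq:mom}\\
\#\{i\in\cI:|\ip{z_i,u}|\le\delta_1s(u)\}&\le\alpha^2n/200\qquad\text{if }s(u)>0.\label{eq:ball}
\end{align}
\end{lemma}

\begin{proof}
For a clean draw, write $\ip{(x,1),u}=\ip{x-\mu_*,v}+a$. Then $s(u)^2=\sigma^2+a^2$, where $\sigma^2=v^\top\Sigma_*v$. The $q$th absolute moment is thus at most $8Cs(u)^q$.

The event $|\ip{(x,1),u}|\le\delta_1s(u)$ has probability at most $\alpha^2/400$ when $s(u)>0$. If $\sigma\ge\alpha s(u)/100$, this is anti-concentration. Otherwise $|a|\ge0.9s(u)$, and Chebyshev's inequality gives the bound $4\sigma^2/s(u)^2\le\alpha^2/2500$. Uniform convergence for slabs now gives \eqref{eq:ball} for the whole clean sample.

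Whiten by $M_*$ on its range, and replace by zero each clean point of squared norm above $10^4d/\alpha$. With probability $0.999$, at most $\alpha n/10$ points are affected. For $n\ge n_0$, Fact~\ref{fact:gr} and Markov's inequality give \eqref{eq:mom} for the remaining points with probability $0.999$. Let $\cI$ be the remaining indices that the adversary did not change.
\end{proof}

We assume that such a set $\cI$ exists, and call its members inliers. For $W\subseteq[n]$, put $M_W=\frac1n\sum_{i\in W}z_iz_i^\top$. Set
\[
\beta=\alpha/8,\qquad B=1/\beta,\qquad \kappa=\gamma/4,\qquad \eta=\delta_1\sqrt{\alpha\gamma/(1000C_1)} .
\]

\begin{mdframed}
\begin{algorithm}[Branching filter]\label{alg:filter}\mbox{}
\begin{description}
\item[Given:] The points $z_1,\dots,z_n$.
\item[Output:] A list of subsets of $[n]$.
\item[Operation:] Start from $W=[n]$. Discard any node with $|W|<\alpha n/2$, and process every other node as follows.
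\begin{enumerate}
\item \textbf{Isotropize.} Let $H$ be the range of $M_W$, and let $x_i=M_W^{\dagger/2}z_i$.
\item \textbf{Regularize.} Let $W_1=\{i\in W:\|x_i\|^2\le Bd\}$. Call $i\in W_1$ \emph{irregular} if $\frac1n\sum_{k\in W_1}|\ip{x_i,x_k}|^3>d^{2-\kappa}$. If at least $\beta n$ indices are irregular, remove them from $W$ and recurse. Otherwise let $W_2$ be $W_1$ without them, and continue.
\item \textbf{Search.} Apply Theorem~\ref{thm:oracle} to $W_2$ with $T_i=[-\eta/2,\eta/2]$, error $\beta/2$, slack $\eta/2$ and $\nu=10^{-3}/n$. Let $v'$ be the result, and let $S=\{i\in W:|\ip{x_i,v'}|\le\eta\}$. If $|S|<\beta n/2$, output $W$ and stop at this node.
\item \textbf{Branch.} Find $L\in\{\frac12,1,2,4,\dots\}$ such that $S'=\{i\in W:|\ip{x_i,v'}|>L\}$ has at least $\gamma L^{-q}n/100$ members. Recurse on both $W\setminus S$ and $W\setminus S'$.
\end{enumerate}
\end{description}
\end{algorithm}
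\end{mdframed}

The set $W_2$ is $(B,\kappa)$-regular by construction. The threshold $L$ exists, since otherwise
\[
1=\frac1n\sum_{i\in W}\ip{x_i,v'}^2\le\frac14+\sum_L(2L)^2\frac{\gamma L^{-q}}{100}=\frac14+\frac{4\gamma}{100}\cdot\frac{2^\gamma}{1-2^{-\gamma}}<1 .
\]
Every step removes a point, and a path from the root removes a slab $S$ at most $16/\alpha$ times. So the tree has $n^{O(1/\alpha)}$ nodes.

\begin{theorem}\label{thm:filter}
With probability $0.999$, Algorithm~\ref{alg:filter} outputs a set $W$ with
\[
\Delta_0^{-1}M_*\preceq M_W\preceq\Delta_0M_*,\qquad \Delta_0=10C_1/(\alpha\eta^2).
\]
\end{theorem}

\begin{proof}
We follow a path on which inliers make up at most an $\alpha/10$ fraction of each removed set. Every node $W$ on such a path holds at least $0.8\alpha n$ inliers. By \eqref{eq:ball}, at least $\alpha n/2$ of them have $|\ip{z_i,u}|>\delta_1s(u)$ whenever $s(u)>0$. Hence
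\begin{equation}\label{eq:lower}
M_*\preceq\Lambda M_W,\qquad \Lambda=2/(\alpha\delta_1^2)\le\Delta_0 .
\end{equation}
We check that the path can always be continued.

\emph{Step 2.} For $k\in W_1$, the vector $u=M_W^{\dagger/2}x_k$ has $s(u)^2\le\Lambda Bd$ by \eqref{eq:lower}, and $\ip{x_i,x_k}=\ip{z_i,u}$. So \eqref{eq:mom} gives
\[
\frac1n\sum_{i\in\cI\cap W_1}|\ip{x_i,x_k}|^3\le(Bd)^{1-\gamma}\,C_1(\Lambda Bd)^{1+\gamma/2}=O(d^{2-\gamma/2}).
\]
Averaging over $k$ shows that $O(d^{-\gamma/4}n)$ inliers are irregular. For large $d$ this is at most $\alpha\beta n/10$.

\emph{Step 4.} Let $s=s(M_W^{\dagger/2}v')$. If $s>\eta/\delta_1$, then $S$ holds at most $\alpha^2n/200$ inliers by \eqref{eq:ball}. Since $|S|\ge\alpha n/16$, we may remove $S$. If $s\le\eta/\delta_1$, then $S'$ holds at most $C_1s^qL^{-q}n$ inliers by \eqref{eq:mom}. Their fraction in $S'$ is at most $100C_1(\eta/\delta_1)^2/\gamma=\alpha/10$, so we may remove $S'$.

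The path therefore ends at an output $W$. With probability $0.999$, all searches along it succeed. At the last node, every unit vector $v\in H$ then has fewer than $\beta n$ indices $i\in W_2$ with $|\ip{x_i,v}|\le\eta/2$. Also $|W\setminus W_1|\le n/B=\beta n$ and $|W_1\setminus W_2|<\beta n$. So at least $0.8\alpha n-3\beta n\ge0.4\alpha n$ inliers have $|\ip{x_i,v}|>\eta/2$.

Given $u$ with $u^\top M_Wu=1$, apply this to $v=M_W^{1/2}u$. Then \eqref{eq:mom} yields $0.4\alpha(\eta/2)^q\le C_1s(u)^q$, and so $s(u)^2\ge\alpha\eta^2/(10C_1)$. Thus $M_W\preceq\Delta_0M_*$, and \eqref{eq:lower} gives the other inequality.
\end{proof}

\section{Reducing the List and Proof of the Main Theorem}

Let $M_1,M_2,\dots$ be the matrices $M_W$ produced by Algorithm~\ref{alg:filter}, and put $s_j(u)=\sqrt{u^\top M_ju}$. Set
\[
\Gamma=\sqrt{\Delta_0}\,\max\{1/\delta_1,\ \sqrt{200C_1}/\alpha\}.
\]
Call $j$ and $k$ \emph{close} if $\Gamma^{-4}M_k\preceq M_j\preceq\Gamma^4M_k$. For each pair that is not close, compute a vector $u$ with $s_j(u)>\Gamma^2s_k(u)$ or $s_k(u)>\Gamma^2s_j(u)$. Let $\mathcal U$ be the set of these vectors.

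Call $j$ \emph{supported} if there are weights $w^j\in[0,1]^n$ of total $\alpha n/2$ such that, for each $u\in\mathcal U$:
\begin{enumerate}
\item the indices with $|\ip{z_i,u}|>\Gamma s_j(u)$ have weight at most $\alpha^2n/200$;
\item if $s_j(u)>0$, the indices with $|\ip{z_i,u}|\le s_j(u)/\Gamma$ have weight at most $\alpha^2n/200$.
\end{enumerate}
This is a linear program of size $n^{O(1/\alpha)}$. We keep a maximal family of supported candidates in which no two are close.

\begin{lemma}\label{lem:reduce}
The family has at most $3/\alpha$ members. One of them is close to the candidate of Theorem~\ref{thm:filter}.
\end{lemma}

\begin{proof}
That candidate is supported by a multiple of the indicator of $\cI$. Condition 1 follows from \eqref{eq:mom}, since $C_1\Delta_0/\Gamma^2\le\alpha^2/200$. Condition 2 follows from \eqref{eq:ball}, since $\sqrt{\Delta_0}/\Gamma\le\delta_1$. By maximality, it is close to a member of the family.

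For two distinct members, say that $s_j(u)>\Gamma^2s_k(u)$ with $u\in\mathcal U$. Every index satisfies $|\ip{z_i,u}|\le s_j(u)/\Gamma$ or $|\ip{z_i,u}|>\Gamma s_k(u)$. Hence $\ip{w^j,w^k}\le\alpha^2n/100$. If the family has $p$ members, Cauchy--Schwarz gives
\[
\frac{(p\alpha n/2)^2}{n}\le\Big\|\sum_jw^j\Big\|^2\le\frac{p\alpha n}2+\frac{p^2\alpha^2n}{100},
\]
so $p\le3/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each set $W$ that is kept, output the empirical mean $\hat\mu$ and covariance $\hat\Sigma$ of its original points. Consider the member given by Lemma~\ref{lem:reduce}. Since $\alpha/2\le|W|/n\le1$, the matrix $\hat M=\frac n{|W|}M_W$ is within a factor $\Delta_1=2\Gamma^4\Delta_0/\alpha$ of $M_*$ in the L\"owner order.

We have $v^\top\Sigma_*v=\min_b\,(v,b)^\top M_*(v,b)$, and likewise for $\hat\Sigma$ and $\hat M$. So $\hat\Sigma$ is within a factor $\Delta_1$ of $\Sigma_*$. Taking $u=(v,-\ip{\hat\mu,v})$,
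\[
\ip{\mu_*-\hat\mu,v}^2\le u^\top M_*u\le\Delta_1u^\top\hat Mu=\Delta_1v^\top\hat\Sigma v\le\Delta_1^2\,v^\top\Sigma_*v .
\]
Thus $\Delta=\Delta_1^2=(2C/(\alpha\gamma\delta))^{O(1)}$ works. The failure probability is at most $0.004$. The running time is dominated by $n^{O(1/\alpha)}$ calls to Theorem~\ref{thm:oracle}, with $\kappa=\gamma/4$ and error $\alpha/16$.
\end{proof}

Since the guarantee is multiplicative, singular covariances are recovered with the correct kernel.

\begin{corollary}[Exact recovery]
Under the hypotheses and within the time of Theorem~\ref{thm:main}, one can compute at most $3/\alpha$ subspaces, one of which equals the range of $\Sigma_*$ with probability $0.99$. In particular, given a $(1-\alpha)$-corrupted sample of equations $\ip{a,\theta_*}=b$, where $a$ is admissible with nonsingular covariance, one can compute at most $3/\alpha$ vectors that include $\theta_*$.
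\end{corollary}

\begin{proof}
The matrices $\hat\Sigma$ and $\Sigma_*$ have the same kernel. For regression, $(a,b)$ is a linear image of $a$, so it is admissible. The kernel of its covariance is spanned by $(\theta_*,-1)$.
\end{proof}

\section{The Lower Bound}

Fix $\alpha\le1/4$ and $\gamma\in(0,1]$. In this section put $\ell=\lfloor1/(16\alpha^2)\rfloor\ge1/(32\alpha^2)$, $M=4\ell+2$ and $N=\lceil d^{1+\gamma}\rceil$.

Let $A_0$ be distributed as the Gauss--Hermite rule with $2\ell+1$ nodes. It matches all Gaussian moments of order less than $M$. Its mass at $0$ is
\[
\Big(\sum_{i\le\ell}\binom{2i}i4^{-i}\Big)^{-1}\ge\big(1+2\sqrt{\ell/\pi}\big)^{-1}\ge1.8\alpha .
\]
Let $A=\sqrt{1-d^{-2}}\,A_0+Z/d$. We observe $N$ points in $\R^d$. Under the \emph{null} law they are independent standard Gaussians. Under the \emph{planted} law, a unit vector $v$ is drawn uniformly. The points are then independent, distributed as $A$ along $v$, and standard Gaussian on $v^\perp$.

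\begin{theorem}\label{thm:lb}
\begin{enumerate}
\item Every polynomial $p$ in the $N$ points of degree $D\le d^{1-17\gamma\alpha^2}$ satisfies $|\E_{\rm planted}\,p-\E_{\rm null}\,p|\le o(1)\sqrt{\operatorname{Var}_{\rm null}p}$.
\item Suppose an algorithm uses $n\ge d$ corrupted samples and time $T$, and for every $(\alpha,\gamma,20,\alpha^2/800)$-admissible distribution its list contains, with probability $0.99$, a matrix within a factor $\sqrt d$ of $\Sigma_*$. Then the two laws can be distinguished with probability $0.98$ in time $\poly(T,n,N)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\hat A_k=\E h_k(A)=(1-d^{-2})^{k/2}\,\E h_k(A_0)$. It vanishes for $0<k<M$. Cram\'er's inequality $|h_k(y)|\le2e^{y^2/4}$ bounds it by a constant $C_0\ge1$. Given $v$, the degree-$k$ part of the likelihood ratio of one point $y$ is $\hat A_kh_k(\ip{y,v})$. So the square of the best advantage is
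\[
\sum_{t=M}^{D}\ \E_{v,v'}\ip{v,v'}^t\sum_{k_1+\dots+k_N=t}\ \prod_{i}\hat A_{k_i}^2 ,
\]
where $v$ and $v'$ are independent and uniform. We have $0\le\E\ip{v,v'}^t\le(t/d)^{t/2}$. A nonzero term has at most $t/M$ nonzero indices $k_i$. There are at most $(eNM/t)^{t/M}$ choices for their positions, and at most $2^t$ for their values. Hence the $t$th summand is at most $b_t^t$, where
\[
b_t=2\,(eNMC_0^2/t)^{1/M}(t/d)^{1/2}.
\]
This increases with $t$, and
\[
b_D^M=O\big((N/d)(D/d)^{2\ell}\big)=O\big(d^{\gamma-34\ell\gamma\alpha^2}\big)=o(1).
\]
So the whole sum is $o(1)$.

(2) Under the planted law, let $S$ be the set of points for which $A_0=0$. With probability $1-o(1)$, we have $|S|\ge1.5\alpha N$. These points are independent draws from $\cN(0,I-(1-d^{-2})vv^\top)$. Let $\hat D$ be the uniform distribution on $S$, with covariance $\Sigma_{\hat D}$.

Whiten by the covariance of this Gaussian. With probability $1-o(1)$, the points of $S$ have norm at most $2\sqrt d$, their mean is $o(1)$, and their covariance is $I+o(1)$. Since $N\gg d^{1+\gamma/2}\log d$, Fact~\ref{fact:gr} and uniform convergence for slabs show that $\hat D$ is admissible with the stated parameters. Also $v^\top\Sigma_{\hat D}v\le2/d^2$.

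Run the algorithm for time $T$ on $n$ uniform draws, with replacement, from the $N$ points. With probability $1-o(1)$, at least $\alpha n$ draws fall in $S$, so the input is a $(1-\alpha)$-corrupted sample from $\hat D$. For each output matrix, project the $N$ points on an eigenvector $u$ of its least eigenvalue. Answer ``planted'' if, for some output, an interval of length $d^{-1/4}$ holds at least $\alpha N$ of the projections.

For the correct output $\hat\Sigma$,
\[
u^\top\Sigma_{\hat D}u\le\sqrt d\;u^\top\hat\Sigma u\le\sqrt d\;v^\top\hat\Sigma v\le d\;v^\top\Sigma_{\hat D}v\le2/d .
\]
By Chebyshev's inequality, such an interval holds all but an $o(1)$ fraction of $S$. Under the null law, with probability $1-o(1)$, every slab of width $d^{-1/4}$ holds $o(N)$ points.
\end{proof}

\end{document}
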